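\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{amplification}[definition]{Amplification}
\newtheorem{question}{Question}
\newcommand{\CC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Integrability of nonlinear Poisson structures]{Lenard schemes and the
complete integrability of nonlinear Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

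\begin{abstract}
We show that a holomorphic Poisson structure of positive corank whose rank
drops only in codimension at least two becomes, near any point and after
adding finitely many canonical variables, one of the brackets of a
bihamiltonian structure integrable by the Lenard scheme. Neither symmetries
nor Casimir functions are assumed to exist. The construction extends the
method of argument translation from Lie algebras to nonlinear brackets.

We also show that added canonical variables can be cancelled from any
polynomial integrable system. The two results give a nonlinear
Mishchenko--Fomenko theorem: a polynomial Poisson bracket which lowers some
positive weighted degree, and whose rank drops only in codimension at least
two, has a complete family of polynomials in involution.

Both existence theorems have versions for brackets which degenerate
logarithmically along a hypersurface. A quadratic bracket in three variables
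shows that the added variables in the first theorem, and the condition on the
degree in the second, cannot be omitted.
\end{abstract}

\setcounter{section}{-1}
\maketitle
\tableofcontents

\section{Introduction}

Near a point of maximal rank a Poisson bracket has constant coefficients in
suitable coordinates, and a complete family of functions in involution can be
chosen among these coordinates. The existence of such a family becomes a real
problem when the functions have to be holomorphic at a point where the rank
drops, or have to be polynomials.

One of the main sources of complete families is a second bracket compatible
with the given one. The {\em Lenard scheme\/} then produces functions in
involution from the Casimir functions of the second bracket. Gelfand and
Zakharevich \cite[\S11]{GZ} determined when it produces enough of them: at
generic points the pair of brackets should consist of Kronecker blocks. Their
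theorem starts from a pair. It leaves open the question which comes before
it: {\em which Poisson brackets belong to such a pair?}

For the linear bracket on the dual space of a Lie algebra there is a classical
answer. The translation $x\mapsto x+\lambda a$ turns the bracket into a linear
function of $\lambda$, and so supplies a second bracket. This is the method of
Mishchenko and Fomenko \cite{MF}. Bolsinov \cite{Bol} proved that for regular
$a$ it gives a complete family exactly when the rank of the bracket drops in
codimension at least two. Izosimov \cite{Izo} extended the method to the
simplest degenerations in codimension one. By a different argument, based on
the structure theory of Lie algebras, Sadetov \cite{Sad} proved that every
linear bracket has a complete family of polynomials in involution.

Neither argument applies to a nonlinear bracket. There is no structure theory,
and a translation gives a nonlinear function of $\lambda$. Translations can
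still be used in special directions, as in \cite{OS} for some quadratic
brackets and in \cite{Din} for some transverse structures to nilpotent orbits.
The problem of polynomial integrability of nonlinear brackets is raised in
\cite[\S5]{BMMT}. The general theorems on the integrals of bihamiltonian
systems, at generic points \cite{Koz} or at singular ones \cite{BI}, take both
brackets as given.

In this paper we construct the second bracket. Bolsinov's condition on the
codimension turns out to be sufficient for an arbitrary holomorphic bracket of
positive corank, provided one may add canonical variables. For polynomial
brackets of negative degree the added variables can be removed afterwards. The
principal steps are:
\begin{enumerate}
\item gluing a bihamiltonian structure from the translates of a given bracket
and a pair of brackets with constant coefficients;
\item completeness of the resulting integrals, also in degenerating families;
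\item cancellation of canonical variables;
\item passage from holomorphic integrals to polynomial ones.
\end{enumerate}
At the end we discuss when the structures we construct are flat.

\section{Basic notions}

We identify a Poisson bracket with its bivector field $Q$ and, in coordinates,
with the matrix $Q^{ij}=\{x_i,x_j\}$. A single superscript denotes an exterior
power. All structures are holomorphic germs at the origin unless they are said
to be polynomial. We write $\Omega_N$ for the canonical structure
$\{p_i,q_j\}=\delta_{ij}$ on $\CC^{2N}$, $0_r$ for the zero structure on
$\CC^r$, and $\oplus$ for the direct product.

\begin{definition}
The {\em rank\/} of a Poisson structure $Q$ in $n$ variables is the largest
number $2k$ such that $Q^k\not\equiv0$. Its {\em corank\/} is $r=n-2k$. The
{\em singular set\/} $\Sing Q$ is the zero set of $Q^k$. A family of functions
in involution is {\em complete\/} if it contains $n-k=(n+r)/2$ functions whose
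differentials are independent at generic points.
\end{definition}

No family in involution contains more independent functions than this.

\begin{definition}\label{defLenard}
A Poisson structure $P_2$ is {\em Lenard-integrable\/} if there are
\begin{enumerate}
\item a Poisson structure $P_1$ of the same rank, with empty singular set,
such that $\lambda P_1+P_2$ is Poisson for every $\lambda$;
\item infinite sequences of holomorphic functions $H_{i,0},H_{i,1},\dots$
such that
\begin{equation}\label{eqLenard}
\{H_{i,0},\cdot\}_1=0,\qquad \{H_{i,j+1},\cdot\}_1+\{H_{i,j},\cdot\}_2=0,
\end{equation}
and the functions $H_{i,j}$ form a complete family in involution for both
brackets.
\end{enumerate}
\end{definition}

Relations \eqref{eqLenard} are the anchored Lenard scheme of \cite[\S10]{GZ}.
We stress that the functions are to be holomorphic at the origin, which is in
general a singular point of $P_2$.

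\begin{definition}\label{defLog}
Let $f$ be a reduced equation of the union of the components of codimension
one of $\Sing Q$, and write $Q^k=f\Theta$. We say that $Q$ has
{\em logarithmic singularities\/} if $\iota_{df}\Theta$ does not vanish
identically on any of these components.
\end{definition}

The condition is void if $\Sing Q$ has codimension at least two. The model
example is $\{x,y\}=x$. In corank zero the condition means that the Pfaffian
has no multiple factors. Nothing is required in codimension two and higher.

\begin{definition}
A polynomial Poisson structure has {\em negative degree\/} if one can give the
variables $x_i$ positive integer weights $d_i$ so that
$\deg\{x_i,x_j\}<d_i+d_j$ for all $i,j$.
\end{definition}

The bracket need not be homogeneous. Linear brackets have negative degree,
with $d_i=1$.

\section{Overview}

Let $Q$ be singular at the origin, and let $a$ be a generic vector. For small
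$\lambda\ne0$ the point $\lambda a$ is not singular, so $Q$ has constant
coefficients in suitable coordinates centered at this point. In
Section~\ref{sDarboux} we choose such coordinates along a circle
$|\lambda|=\varepsilon$. They identify the family $Q(x+\lambda a)$, defined
inside the circle, with a family of constant brackets, which may be continued
outside the circle. After adding canonical variables one can arrange that the
second family has only a simple pole at infinity.

In Section~\ref{sGlue} we factor the identification into a part holomorphic
inside the circle and a part holomorphic outside it. In the resulting
coordinates the two families become one entire function of $\lambda$ of linear
growth, that is, a bihamiltonian structure. The use of a nonlinear Riemann
problem comes from twistor theory; see \cite{GZ91,ZakWave} for Veronese webs.
For linear brackets, a relation between factorization and compatibility is
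studied in \cite{GS}.

The integrals come from the exterior of the circle, where nothing is singular.
Their completeness is decided in the interior: a generic disc misses a set of
codimension two. The linear algebra needed for this is collected in
Section~\ref{sLinear}. Sections~\ref{sShift} and~\ref{sFamily} carry out the
construction, Sections~\ref{sCancel} and~\ref{sPoly} pass to polynomials, and
Sections~\ref{sCounter} and~\ref{sFlat} discuss sharpness and flatness.

\section{The principal theorems}

\begin{theorem}\label{thLocal}
Let $Q$ be a germ at $0\in\CC^n$ of a holomorphic Poisson structure of rank
$2k<n$, and let $\nu$ be the order of vanishing of $Q^k$ at $0$. If $\Sing Q$
has codimension at least two, then $Q\oplus\Omega_N$ is Lenard-integrable for
every $N\ge\max(0,\nu-k)$.
\end{theorem}

\begin{amplification}\label{ampLog}
If $Q$ has any rank $2k\le n$ and has logarithmic singularities, then
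$Q\oplus0_1\oplus\Omega_N$ is Lenard-integrable for the same values of $N$.
\end{amplification}

Sometimes nothing has to be added. In the next statement $Q$ is not assumed to
be linearizable.

\begin{corollary}\label{corPersist}
Suppose that $Q$ vanishes at $0$ and has the same rank as its linear part, and
that the singular set of the linear part has codimension at least two. Then
$Q$ is Lenard-integrable.
\end{corollary}

These three statements are proved in Section~\ref{sShift}. In the next two,
$K$ is any field of characteristic zero, and singular sets are taken over its
algebraic closure.

\begin{theorem}\label{thCancel}
Let $A=K[x_1,\dots,x_n]$ carry any Poisson bracket, and let $A[p,q]$ be
obtained by adding a pair of canonical variables. If $A[p,q]$ contains $b+1$
algebraically independent elements in involution, then $A$ contains $b$ such
elements.
\end{theorem}

\begin{theorem}\label{thPoly}
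Every Poisson bracket on $K[x_1,\dots,x_n]$ of negative degree with
logarithmic singularities has a complete family of polynomials in involution.
In particular, this holds for every bracket of negative degree whose singular
set has codimension at least two.
\end{theorem}

Theorem~\ref{thCancel} is proved in Section~\ref{sCancel}, and
Theorem~\ref{thPoly} in Section~\ref{sPoly}. No condition is imposed on the
part of highest degree of the bracket; it may have a smaller rank.

\begin{example}
The transverse Poisson structure on a Slodowy slice in a semisimple Lie
algebra is homogeneous of degree $-2$ for positive weights \cite{GG}. Its
singular set consists of the nonregular elements of the slice. Since the slice
is transversal to the adjoint orbits, this set is empty or has codimension
three. Thus Theorem~\ref{thPoly} applies to all the structures considered in
\cite{Din}, for any nilpotent element.
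\end{example}

\begin{remark}
For linear brackets Theorem~\ref{thPoly} gives less than \cite{Sad}, where no
condition on the singular set is needed. We do not know whether the condition
can be removed in the nonlinear case.
\end{remark}

\section{Linear case and criterion of completeness}\label{sLinear}

We use two classical normal forms. First, a skewsymmetric form on a free
module of finite rank over a discrete valuation ring with uniformizer $\mu$
has a basis $\xi_j,\eta_j,\zeta_i$ in which the only nonzero pairings are
\begin{equation}\label{eqSmith}
(\xi_j,\eta_j)=-(\eta_j,\xi_j)=\mu^{t_j}.
\end{equation}
To find it, split off two basis vectors whose pairing has the least valuation,
and repeat. We call the numbers $t_j\ge0$ the {\em exponents\/} of the form.

Second, a pair $(P_1,P_2)$ of skewsymmetric forms on a complex vector space is
a direct sum of Jordan and Kronecker blocks \cite[\S4]{GZ}. On a Jordan block
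of dimension $2s$ the form $\lambda P_1+P_2$ is degenerate for exactly one
$\lambda\in\CC\cup\infty$, the eigenvalue of the block, and its exponents at
this point are $0,\dots,0,s$. On a Kronecker block of dimension $2e+1$ it has
corank one for every $\lambda\in\CC\cup\infty$. The kernel is then spanned by
a vector polynomial of degree $e$ with linearly independent coefficients.

\begin{proposition}\label{propLinear}
Let $P_1,P_2$ be skewsymmetric forms on $V$ such that $\lambda P_1+P_2$ has
corank $r$ for every finite $\lambda$. Let $\xi_j,\eta_j,\zeta_i$ be a basis
of $V[[\mu]]$ in which $\Pi_\mu=P_1+\mu P_2$ has the form \eqref{eqSmith}. Let
$L\subset V$ be spanned by the coefficients of $\mu^0,\dots,\mu^{t_j-1}$ in the
series $\xi_j$ and by all the coefficients of the series $\zeta_i$. Then $L$
is isotropic for both forms, and $\dim L=(\dim V+r)/2$.
\end{proposition}

\begin{proof}
Assign the length $t_j$ to $\xi_j$ and the length $\infty$ to $\zeta_i$, with
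the convention $\mu^\infty=0$. Let $\alpha,\beta$ be two of these series,
possibly equal, of lengths $s,t$. The power series
\[
\Pi_\mu(\alpha(\mu),\beta(\kappa)),\qquad \Pi_\kappa(\alpha(\mu),\beta(\kappa))
\]
vanish for $\mu=\kappa$. The first is divisible by $\mu^s$, and so by
$\mu^s(\mu-\kappa)$. Likewise the second is divisible by
$\kappa^t(\mu-\kappa)$. Their difference is
$(\mu-\kappa)P_2(\alpha(\mu),\beta(\kappa))$. Hence
$P_2(\alpha(\mu),\beta(\kappa))$ lies in the ideal $(\mu^s,\kappa^t)$, and
then so does $P_1(\alpha(\mu),\beta(\kappa))$. This proves that $L$ is
isotropic. The same holds for the space $L'$ defined with $\eta_j$ in place of
$\xi_j$.

Write $V=V_K\oplus V_J$, where $V_K$ is a sum of $r$ Kronecker blocks and
$V_J$ is a sum of Jordan blocks with eigenvalue $\infty$. The coefficients of
the polynomials spanning the kernel of $\Pi_\mu$ span a subspace
$W\subset V_K$ of dimension $(\dim V_K+r)/2$. These polynomials are
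combinations of the $\zeta_i$, so $W\subset L\cap L'$.

On $V_J$ the operator $R=P_2^{-1}P_1$ is nilpotent, say $R^s=0$. For $w\in V_J$
put $\alpha=\sum_{i<s}(-R)^{s-1-i}w\,\mu^i$. Then $(R+\mu)\alpha=\mu^sw$, so
$\Pi_\mu(\alpha,\cdot)$ is divisible by $\mu^s$. If
$\alpha=\sum(a_j\xi_j+b_j\eta_j)+\sum c_i\zeta_i$, it follows that $\mu^s$
divides $a_j\mu^{t_j}$ and $b_j\mu^{t_j}$. Therefore the coefficient $w$ of
$\mu^{s-1}$ in $\alpha$ lies in $L+L'$. We obtain
\[
\dim L+\dim L'\ge 2\dim W+\dim V_J=\dim V+r.
\]
As $P_2$ has corank $r$, neither summand on the left exceeds $(\dim V+r)/2$.
\end{proof}

The next lemma is a variant of the linearization of skewsymmetric matrix
polynomials, compare \cite{MMMM}.

\begin{lemma}\label{lmPole}
Let $B$ be a skewsymmetric matrix over $\CC[\lambda,\lambda^{-1},c]$. There
are $N$ and an invertible matrix $T$ over $\CC[\lambda,c]$ such that
$T(B\oplus\Omega_N)T^t$ contains no power of $\lambda$ higher than the first.
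\end{lemma}

\begin{proof}
Regard $B$ as the matrix of brackets of variables $y_i$. Suppose that
$\{y_1,y_2\}$ contains a term $\beta(c)\lambda^s$ with $s\ge2$. Add $s$ pairs
of canonical variables and put, with $p_{s+1}=0$,
\[
y_1'=y_1+p_1,\qquad y_2'=y_2-\beta\sum_{j=1}^s\lambda^{s+1-j}q_j,\qquad
p_i'=p_i-\lambda p_{i+1}.
\]
This substitution is unipotent, and
$\{y_1',y_2'\}=\{y_1,y_2\}-\beta\lambda^s$. The other brackets among the
variables $y$ do not change. The remaining nonzero brackets are
\[
\{y_1',q_1\}=\{p_i',q_i\}=1,\qquad \{p_i',q_{i+1}\}=-\lambda,\qquad
\{p_s',y_2'\}=-\beta\lambda .
\]
Thus the unwanted terms can be removed one at a time.
\end{proof}

\section{Darboux coordinates along a punctured disc}\label{sDarboux}

From now on $\lambda$ and $c$ are parameters: brackets and differentials are
taken in the remaining variables. The parameter $c$ may be absent.

Let $\cR$ be the ring of functions of $(\lambda,x,c)$ which are holomorphic in
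a neighborhood of some punctured disc $\{0<|\lambda|<\varepsilon,\ x=0,\ c=0\}$
and whose Taylor coefficients in $(x,c)$ are meromorphic at $\lambda=0$.
Functions with the same Taylor series are identified. This is a local ring:
$g$ is a unit if and only if $g(\lambda,0,0)\not\equiv0$. By
{\em coordinates over\/} $\cR$ we mean $n$ elements of $\cR$ which vanish at
$x=0$ and whose Jacobian is a unit.

One does not leave $\cR$ by changing such coordinates, or by solving a Cauchy
problem for a vector field transversal to a coordinate hyperplane. Indeed, the
solutions near different points of a small punctured disc agree by uniqueness.
Moreover, each Taylor coefficient of a solution is a rational expression in
finitely many Taylor coefficients of the data.

\begin{lemma}\label{lmDarboux}
Let $Q$ be a Poisson structure of rank $2k$ with coefficients in $\cR$.
Suppose that for every $j\le k$ the coefficients of $Q^j$ generate an ideal of
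the form $(c^{m_j})$. Then there are coordinates $w$ over $\cR$ and integers
$e_j\ge0$ such that
\[
Q=\sum_{j=1}^k c^{e_j}\,\partial_{w_{2j-1}}\wedge\partial_{w_{2j}} .
\]
\end{lemma}

\begin{proof}
We follow the proof of the splitting theorem \cite{Wei}, by induction on $k$.
For $k>0$ the Poisson structure $\tilde Q=c^{-m_1}Q$ has a coefficient which
is a unit, say $\tilde Q^{12}$. Using the bracket of $\tilde Q$, put $w_1=x_1$
and define $w_2$ by $\{w_1,w_2\}=1$, $w_2|_{x_2=0}=0$. The Hamiltonian fields
of $w_1,w_2$ commute and are transversal to $x_1=x_2=0$. Let $y_3,\dots,y_n$
be their common first integrals which equal $x_3,\dots,x_n$ on this subspace.
By the Jacobi identity,
\[
\tilde Q=\partial_{w_1}\wedge\partial_{w_2}+S,
\]
where $S$ is a Poisson structure in the variables $y$ alone. Now
$\tilde Q^j=j\,\partial_{w_1}\wedge\partial_{w_2}\wedge S^{j-1}+S^j$. So the
coefficients of $S^{j-1}$ generate the same ideal as those of $\tilde Q^j$,
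namely $(c^{m_j-jm_1})$. The induction hypothesis applies to $S$.
\end{proof}

\section{Gluing of bihamiltonian structures}\label{sGlue}

Let $\Gamma$ be the circle $|\lambda|=\varepsilon$, and let $D_+\ni0$ and
$D_-\ni\infty$ be the closed discs it bounds on the Riemann sphere.

\begin{definition}
{\em Gluing data\/} on $\CC^d$ consist of
\begin{enumerate}
\item a family $Q_+(\lambda,x,c)$ of Poisson structures, holomorphic near
$D_+\times0\times0$;
\item a skewsymmetric matrix $B(\lambda,c)$ with entries in
$\lambda\,\CC[\lambda^{-1},c]$, regarded as a family of Poisson structures
with constant coefficients;
\item a mapping $\varphi(\lambda,x,c)\in\CC^d$, holomorphic near
$\Gamma\times0\times0$, such that $\varphi(\lambda,x,0)=x+O(|x|^2)$ and
$\varphi^*B=Q_+$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{propGlue}
Given gluing data, there are a connected neighborhood $U$ of the origin in the
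space of $(m,c)\in\CC^d\times\CC$, mappings $\Phi_\pm(\lambda,m,c)$ which are
holomorphic near $D_\pm\times U$ and locally invertible in $m$, and compatible
Poisson structures $P_1(m,c)$, $P_2(m,c)$ such that
\[
\lambda P_1+P_2=\Phi_+^*Q_+\ \text{ on }D_+,\qquad
\lambda P_1+P_2=\Phi_-^*B\ \text{ on }D_-\smallsetminus\infty,
\]
and $P_2=Q_+|_{\lambda=0}$.
\end{proposition}

\begin{proof}
Take $\rho_1<\varepsilon<\rho_2$ close to $\varepsilon$. Let $\mathcal W$ be
the Banach algebra of Laurent series $\sum g_j\lambda^j$ with finite norm
$\sum|g_j|\max(\rho_1^j,\rho_2^j)$. Let $\pi_+$ be the projection onto the
subspace $\mathcal W_+$ of series in strictly positive powers of $\lambda$. By
the Cauchy inequalities, the norms of the Taylor coefficients of $\varphi$ in
$(x,c)$ grow at most geometrically. Therefore
\[
(h,m,c)\longmapsto\pi_+\varphi(\lambda,m+h(\lambda),c)
\]
is a holomorphic mapping from a neighborhood of zero in
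$\mathcal W_+^d\times\CC^d\times\CC$ to $\mathcal W_+^d$. At zero it vanishes,
its derivative in $h$ is the identity, and its derivative in $m$ is zero. By
the implicit function theorem it vanishes on the graph of a holomorphic
function $h(m,c)$, with $h(m,0)=O(|m|^2)$. Put
\begin{equation}\label{eqFactor}
\Phi_+=m+h,\qquad \Phi_-=\varphi(\lambda,\Phi_+,c).
\end{equation}
The series $\Phi_-$ contains no positive powers of $\lambda$, so it extends to
$D_-$. For $c=0$ both mappings are $m+O(|m|^2)$. By compactness of $D_\pm$
they are locally invertible in $m$ if $U$ is small.

The families $\Phi_+^*Q_+$ and $\Phi_-^*B$ coincide near $\Gamma$. Together
they form an entire function of $\lambda$ with at most a simple pole at
infinity. This function is therefore of the form $\lambda P_1+P_2$, and it is
Poisson for every $\lambda$. Finally, $\Phi_+=m$ for $\lambda=0$.
\end{proof}

\begin{proposition}\label{propIntegrals}
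Suppose in addition that on the set $c\ne0$
\begin{enumerate}
\item $B$ has corank $r$ for all $\lambda\ne0,\infty$;
\item $Q_+$ has corank $r$ outside an analytic subset of codimension at least
two in the space of $(\lambda,x,c)$.
\end{enumerate}
Then there are $(d+r)/2$ holomorphic functions on $U$ which are in involution
for $P_1$ and $P_2$ and have generically independent differentials in $m$.

If there is no parameter $c$, and the coefficient $B_1$ of $\lambda$ in $B$
has corank $r$ too, then $P_2$ is Lenard-integrable.
\end{proposition}

\begin{proof}
Consider the points $(\lambda,m,c)$, with $\lambda$ finite and $c\ne0$, where
$\lambda P_1+P_2$ has corank greater than $r$. By (1) none of them lies over
$D_-$. By (2), those over $D_+$ lie in an analytic set of dimension less than
$\dim U$. Hence for almost all $(m,c)\in U$ the corank is $r$ for every finite
$\lambda$.

Put $\mu=1/\lambda$. Choose a basis of linear forms $\xi_j,\eta_j,\zeta_i$ on
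$\CC^d$, with coefficients in $\CC(c)[[\mu]]$, in which $\mu B$ has the form
\eqref{eqSmith}. Expand their compositions with $\Phi_-$ in powers of $\mu$.
Each coefficient becomes holomorphic on $U$ after multiplication by a nonzero
polynomial in $c$. Let $\mathcal F$ consist of the first $t_j$ coefficients of
each $\xi_j\circ\Phi_-$ and all the coefficients of each $\zeta_i\circ\Phi_-$.

For all $c$ outside a countable set, the chosen basis specializes to a basis
over $\CC[[\mu]]$. Since $P_1+\mu P_2=\Phi_-^*(\mu B)$, at almost every point
of $U$ the differentials of $\xi_j\circ\Phi_-$, $\eta_j\circ\Phi_-$,
$\zeta_i\circ\Phi_-$ satisfy the conditions of Proposition~\ref{propLinear}.
So the functions of $\mathcal F$ are in involution almost everywhere, hence
identically, and $(d+r)/2$ of them are independent. Multiplication by
polynomials in $c$ affects neither property.

Under the last assumption all $t_j$ vanish, and
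$P_1=\Phi_-(\infty,\cdot)^*B_1$ has constant corank $r$. The series
$\zeta_i\circ\Phi_-=\sum_jH_{i,j}\mu^j$ are Casimir functions of
$P_1+\mu P_2$, which is exactly \eqref{eqLenard}.
\end{proof}

\section{Nonlinear argument translation}\label{sShift}

It costs nothing to let the initial bracket depend on $\lambda$.

\begin{proposition}\label{propShift}
Let $Q_\lambda(x)$ be a holomorphic family of Poisson structures of rank
$2k<n$, defined near $(\lambda,x)=(0,0)$. Suppose that the zero set of
$Q_\lambda^k$ has codimension at least two in the space of $(\lambda,x)$, and
let $\nu$ be the order of $Q_\lambda^k$ at $(0,0)$. Then $Q_0\oplus\Omega_N$ is
Lenard-integrable for every $N\ge\max(0,\nu-k)$.
\end{proposition}

\begin{proof}
Put $r=n-2k$. For a generic $a\in\CC^n$ the order of $Q_\lambda^k(\lambda a)$
in $\lambda$ is $\nu$. Thus the exponents $s_1,\dots,s_k$ of the matrix
$A(\lambda)=Q_\lambda(\lambda a)$ over $\CC\{\lambda\}$ have sum $\nu$. Put
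$e=k+N-\nu\ge0$. Let $B=\lambda B_1+B_2$ be the direct sum of
\begin{itemize}
\item a Jordan block of dimension $2s_j$ and eigenvalue $0$ for each $s_j>0$;
\item a Kronecker block of dimension $2e+1$;
\item the zero matrix of size $r-1$.
\end{itemize}
The matrices $B$ and $A\oplus\Omega_N$ have the same size $n+2N$ and the same
exponents at $\lambda=0$. Hence $B=T(A\oplus\Omega_N)T^t$ for an invertible
matrix $T$ over $\CC\{\lambda\}$.

Let $Q_+$ be the structure $Q_\lambda\oplus\Omega_N$ written in the
coordinates $y=T(\lambda)(x-\lambda a,p,q)$. Its value at $y=0$ is
$B(\lambda)$, which has maximal rank for $\lambda\ne0$. So
Lemma~\ref{lmDarboux} applies with all $m_j=0$, and gives coordinates $w$ in
which $Q_+$ is constant. Put
\[
\varphi=\Bigl(\frac{\partial w}{\partial y}\Big|_{y=0}\Bigr)^{-1}w
=y+O(|y|^2).
\]
The brackets of the components of $\varphi$ do not depend on $y$, so they are
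equal to their values $B(\lambda)$ at $y=0$. For small $\varepsilon$ we obtain
gluing data $(Q_+,B,\varphi)$. They satisfy all the assumptions of
Proposition~\ref{propIntegrals}, and $P_2$ differs from $Q_0\oplus\Omega_N$ by
the linear substitution $T(0)$.
\end{proof}

Theorem~\ref{thLocal} is the case $Q_\lambda=Q$.

\begin{remark}
Let $Q$ be linear and $N=0$. Then $A(\lambda)=\lambda Q(a)$, and one may take
$B=A$ and $\varphi=\lambda\psi(y/\lambda)$, where $\psi(y)=y+O(|y|^2)$ makes
$Q(a+y)$ constant. This $\varphi$ contains no positive powers of $\lambda$.
Hence $\Phi_+=m$ and $\lambda P_1+P_2=Q(m+\lambda a)$, the pair of \cite{MF}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{corPersist}]
Let $Q'$ be the linear part of $Q$. The lowest terms of $Q^k$ are $(Q')^k$, so
$\nu=k$. A common factor of the coefficients of $Q^k$ vanishing at $0$ would
give a nonconstant common factor for $(Q')^k$. So $\Sing Q$ has codimension at
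least two. It contains $0$, so it is not the zero set of a single Pfaffian,
and $2k<n$. Apply Theorem~\ref{thLocal} with $N=0$.
\end{proof}

\begin{lemma}\label{lmLog}
Let $Q$ have rank $2k$ and logarithmic singularities, and let $f$ be as in
Definition~\ref{defLog}. The vector field $v=f^{-1}\iota_{df}Q$ is
holomorphic, and is polynomial if $Q$ is. With one new variable $t$, the
bivector $Q_\lambda=Q+\lambda\,v\wedge\partial_t$ is Poisson of rank $2k$. For
$\lambda\ne0$ its singular set has codimension at least two.
\end{lemma}

\begin{proof}
Hamiltonian flows preserve $\Sing Q$, hence its components. So $\iota_{df}Q$
vanishes where $f$ does, and is divisible by $f$. Where $f\ne0$, the bivector
$Q_\lambda$ is locally the image of $Q\oplus0_1$ under the substitution
$t\mapsto t-\lambda\log f$. Thus it is Poisson of rank $2k$. Finally,
\[
Q_\lambda^k=Q^k+k\lambda\,Q^{k-1}\wedge v\wedge\partial_t
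=f\Theta+\lambda\,\iota_{df}\Theta\wedge\partial_t ,
\]
and by assumption $f\Theta$ and $\iota_{df}\Theta$ do not vanish on a common
hypersurface.
\end{proof}

\begin{proof}[Proof of Amplification~\ref{ampLog}]
For the family of Lemma~\ref{lmLog} the zero set of $Q_\lambda^k$ has
codimension at least two in the space of $(\lambda,x,t)$. The order of
$Q_\lambda^k$ at the origin is at most that of $Q^k$. Apply
Proposition~\ref{propShift}.
\end{proof}

\section{Degenerating families}\label{sFamily}

To treat a polynomial bracket which is not homogeneous, we will include it in
a family whose limit is its part of highest degree. The rank may drop in the
limit. Nevertheless, the integrals can be kept holomorphic, at the price of
Jordan blocks with eigenvalue $\infty$.

\begin{proposition}\label{propFamily}
Let $Q_c(x)$ be a holomorphic family of Poisson structures of rank $2k$,
defined near $(x,c)=(0,0)$ in $\CC^n\times\CC$. Suppose that the zero set of
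$Q_c^k$ has no component of codimension one except possibly $c=0$. Then for
some $N$ there are $n+N-k$ functions of $(x,p,q,c)$, holomorphic at the
origin, which are in involution for $Q_c\oplus\Omega_N$ and have generically
independent differentials in $(x,p,q)$.
\end{proposition}

\begin{proof}
For $j\le k$ write $Q_c^j=c^{m_j}\Theta_j(x,c)$ with
$\Theta_j(x,0)\not\equiv0$. Choose $a$ so that
$\Theta_j(\lambda a,0)\not\equiv0$ for all $j$. Then
Lemma~\ref{lmDarboux} applies to $Q_c(x+\lambda a)$. It gives coordinates $w$
whose matrix of brackets $E(c)$ is polynomial in $c$ and has rank $2k$ for
$c\ne0$.

Let $J(\lambda)$ be the value of $\partial w/\partial x$ at $x=0$, $c=0$. It
is meromorphic at $\lambda=0$. Column operations over $\CC\{\lambda\}$ make it
triangular, with powers of $\lambda$ on the diagonal and Laurent polynomials
elsewhere. Hence $GJ=J_+$, where $G$ is invertible over
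$\CC[\lambda,\lambda^{-1}]$ and $J_+$ is invertible over $\CC\{\lambda\}$.
Apply Lemma~\ref{lmPole} to $GEG^t$, and put
\[
B=T(GEG^t\oplus\Omega_N)T^t,\qquad \varphi=T(\lambda,c)\,(Gw,p,q).
\]
Then $\varphi^*B=Q_c(x+\lambda a)\oplus\Omega_N$. For $c=0$ the linear part of
$\varphi$ is $T(\lambda,0)(J_+\oplus1)$, which is invertible over
$\CC\{\lambda\}$. Take this linear part for new coordinates, and let $Q_+$ be
$Q_c(x+\lambda a)\oplus\Omega_N$ written in them. For small $\varepsilon$ we
obtain gluing data satisfying (1) and (2) of Proposition~\ref{propIntegrals},
with $d=n+2N$ and $r=n-2k$. The structure $P_2$ is $Q_c\oplus\Omega_N$ up to a
linear substitution.
\end{proof}

\begin{amplification}\label{ampField}
In Propositions~\ref{propShift} and~\ref{propFamily}, suppose that the given
family has Taylor coefficients in a subfield $K\subset\CC$. Then the second
bracket and the integrals may be chosen with Taylor coefficients in $K$.
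\end{amplification}

\begin{proof}
Take $a\in\mathbb Q^n$. All the normal forms of matrices used above exist over
$K$. The Taylor coefficients of $w$, and hence of $\varphi$, then lie in
$K((\lambda))$, and these Laurent series converge on $\Gamma$. The Taylor
coefficients of $\Phi_\pm$ in $(m,c)$ are determined recursively from
\eqref{eqFactor} by ring operations and the projection $\pi_+$. So they lie in
$K((\lambda))$ as well.
\end{proof}

In particular, Theorem~\ref{thLocal} holds in the real analytic category, the
singular set being taken in the complex domain.

\section{Cancellation of canonical variables}\label{sCancel}

Give the variables integer weights. Denote by $\ord f$ the least weight of a
monomial in $f$, and by $f^0$ the {\em initial form}, the sum of the terms of
this weight. The following is Ziglin's lemma \cite{Zig}. We recall the proof
because we need weights of both signs.

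\begin{lemma}\label{lmZiglin}
Let $f_1,\dots,f_b$ be polynomials over $K$ or, if all weights are positive,
power series. If $df_1\wedge\dots\wedge df_b\ne0$, then
$K[f_1,\dots,f_b]$ contains elements $g_1,\dots,g_b$ with algebraically
independent initial forms. If $f_1$ is one of the variables, one may take
$g_1=f_1$.
\end{lemma}

\begin{proof}
By induction, suppose that $g_1,\dots,g_{b-1}\in K[f_1,\dots,f_{b-1}]$ are
found, and start with $g_b=f_b$. Give $dx_i$ the weight of $x_i$. Then
\[
\delta=\ord(dg_1\wedge\dots\wedge dg_b)-\sum\ord g_i
\]
is a nonnegative integer. If the initial forms are dependent, choose a
relation $R(g_1^0,\dots,g_b^0)=0$ of least degree in the last argument. We may
take $R$ homogeneous, of some weight $\rho$, for the weights $\ord g_i$. By
minimality $\ord(\partial_bR)(g)=\rho-\ord g_b$, whereas $\ord R(g)>\rho$.
Replacing $g_b$ by $R(g)$ multiplies the exterior product by
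$(\partial_bR)(g)$, and so decreases $\delta$. This can happen only finitely
many times.
\end{proof}

Below, a subalgebra is called {\em involutive\/} if the bracket vanishes on it.
We pass to a limit of such subalgebras, as Vinberg \cite{Vin} did for the
algebras of Mishchenko and Fomenko.

\begin{lemma}\label{lmLimit}
Let $\partial$ be a locally nilpotent derivation of a polynomial Poisson
algebra $\mathcal A$, which is also a derivation of the bracket. For every
involutive subalgebra $C\subset\mathcal A$ there is a $\partial$-stable
involutive subalgebra $C'$ with $\trdeg C'\ge\trdeg C$. Any derivation which
commutes with $\partial$ and preserves $C$ also preserves $C'$.
\end{lemma}

\begin{proof}
Add a central variable $s$. The mapping $e^{s\partial}$ is a Poisson
automorphism of $\mathcal A[s]$, so $\tilde C=e^{s\partial}(C[s])$ is
involutive. Let $C'$ consist of all $g\in\mathcal A$ such that $\tilde C$
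contains an element of the form
\[
F=gs^l+\text{lower powers of }s.
\]
Since $s\in\tilde C$, this is a subalgebra. Comparing the highest coefficients
shows that it is involutive. Lemma~\ref{lmZiglin}, with weight $-1$ for $s$
and weight $0$ for the other variables, gives $\trdeg C'[s]\ge\trdeg C+1$.

The derivation $\partial-\partial_s$ preserves $\tilde C$, and it sends $F$ to
$(\partial g)s^l$ plus lower powers of $s$. So $C'$ is $\partial$-stable. A
derivation as in the last statement preserves $\tilde C$, hence $C'$.
\end{proof}

Recall that the kernel $C_0$ of a locally nilpotent derivation $\partial$ of a
domain $C$ satisfies
\begin{equation}\label{eqKernel}
\trdeg C_0\ge\trdeg C-1 .
\end{equation}
Indeed, if $\partial\ne0$, there is $F$ with $0\ne\partial F\in C_0$, and then
$C\subset C_0[(\partial F)^{-1},F]$.

\begin{proof}[Proof of Theorem~\ref{thCancel}]
Apply Lemma~\ref{lmLimit} to $\partial_p$ and then to $\partial_q$. We obtain
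an involutive subalgebra $C\subset A[p,q]$ which is stable under both
derivations and has $\trdeg C\ge b+1$. Put $C_0=C\cap A$. By \eqref{eqKernel},
the algebras $C\cap A[p]$ and $C\cap A[q]$ have transcendence degree at least
$b$, and $\trdeg C_0\ge b-1$.

If $C_0$ coincides with one of these two algebras, we are done. Otherwise,
differentiating their elements, we find in $C$ elements
\[
F=\alpha p+f,\qquad G=\beta q+g,\qquad f,g\in A,\quad
\alpha,\beta\in C_0\smallsetminus0 .
\]
Since $F,G,\alpha,\beta$ commute with $C_0$, so do $f$ and $g$. Therefore
$0=\{F,G\}=\alpha\beta+\{f,g\}$, and $\{f,g\}\ne0$. An element algebraic over
$C_0$ would commute with $g$. Hence $f$ is transcendental over $C_0$, and
$C_0[f]\subset A$ is involutive of transcendence degree at least $b$.
\end{proof}

\section{Polynomial integrals}\label{sPoly}

Here we prove Theorem~\ref{thPoly}. The bracket is defined over a finitely
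generated field, and its hypotheses do not change under extension of scalars.
So we may assume that $K\subset\CC$.

Suppose first that $\Sing Q$ has codimension at least two. After doubling the
weights we have $\deg Q^{ij}\le d_i+d_j-2$. Put
\[
Q_c^{ij}(x)=c^{\,d_i+d_j-2}\,Q^{ij}(c^{-d_1}x_1,\dots,c^{-d_n}x_n).
\]
This is a polynomial in $(x,c)$. For $c\ne0$ the structure $Q_c$ is obtained
from $c^{-2}Q$ by rescaling the variables, so the family satisfies the
conditions of Proposition~\ref{propFamily}. With Amplification~\ref{ampField},
it gives $b=n+N-k$ series $f_1,\dots,f_b\in K[[x,p,q,c]]$ in involution for
$Q_c\oplus\Omega_N$. Regarding $c$ now as one more variable, we have
$dc\wedge df_1\wedge\dots\wedge df_b\ne0$.

Give $c$, $p_i$ and $q_i$ the weight $1$. Then all weights are positive, and
$Q_c\oplus\Omega_N$ is homogeneous of degree $-2$.\footnote{This is where the
negative degree is used. The weights of $p_i$ and $q_i$ must add up to minus
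the degree of the bracket, and both must be positive.} Consequently the
initial forms of commuting series commute. Apply Lemma~\ref{lmZiglin} to
$c,f_1,\dots,f_b$. We obtain homogeneous polynomials $h_1,\dots,h_b$ in
involution such that $c,h_1,\dots,h_b$ are algebraically independent. The
fractions $h_i/c^{\deg h_i}$ are then independent and have degree zero, so the
polynomials $h_i|_{c=1}$ are independent. They are in involution for
$Q\oplus\Omega_N$. Applying Theorem~\ref{thCancel} $N$ times, we find $n-k$
independent polynomials in involution for $Q$.

In the general case consider the structure $Q+v\wedge\partial_t$ of
Lemma~\ref{lmLog}. It is defined over $K$, and has negative degree if the
weight of $t$ is large. By the case just treated, $K[x,t]$ has an involutive
subalgebra of transcendence degree $n+1-k$. By Lemma~\ref{lmLimit} we may take
it stable under $\partial_t$. By \eqref{eqKernel}, its intersection with the
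Poisson subalgebra $K[x]$ has transcendence degree at least $n-k$. \qed

\section{One counterexample}\label{sCounter}

Let $\alpha_1,\alpha_2,\alpha_3$ be linearly independent over $\mathbb Q$.
Consider the bracket
\begin{equation}\label{eqQuadr}
\{x_i,x_j\}=c_{ij}x_ix_j,\qquad
c_{23}=\alpha_1,\quad c_{31}=\alpha_2,\quad c_{12}=\alpha_3 .
\end{equation}
Its singular set is the union of the coordinate axes. Here $k=1$, $\nu=2$,
and $\deg\{x_i,x_j\}=d_i+d_j$ for any weights.

\begin{proposition}
The bracket \eqref{eqQuadr} has no two independent functions in involution
which are holomorphic at the origin.
\end{proposition}

\begin{proof}
Otherwise Lemma~\ref{lmZiglin} gives two independent homogeneous polynomials
in involution. Raising them to powers, we make their degrees equal.
Subtracting a multiple of one from the other, we make their lexicographically
highest monomials $x^A$, $x^B$ different. Then $A\times B\ne0$, and the
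monomial $x^{A+B}$ occurs in the bracket with a nonzero multiple of
$\alpha\cdot(A\times B)\ne0$ as its coefficient.
\end{proof}

Thus the bound $N\ge\nu-k$ of Theorem~\ref{thLocal} is sharp for this bracket,
and Theorem~\ref{thPoly} fails in degree zero.

For $N=1$ everything can be written explicitly. Choose linear forms
$\ell_i(p,q)$ with $\{\ell_i,\ell_j\}=-c_{ij}$; then $\sum\alpha_i\ell_i=0$.
The functions $h_i=x_ie^{\ell_i}$ form a complete family. So
Theorem~\ref{thCancel} has no holomorphic analogue. (That an integrable system
need not respect the splitting of a Poisson structure was observed in
\cite{LM}.) In the coordinates $(h,p,q)$ a bihamiltonian structure is given by
\begin{equation}\label{eqPencil}
\{h_i,h_j\}_\lambda=0,\qquad
\{h_i,\ell\}_\lambda=(h_i+\lambda)\{\ell_i,\ell\},\qquad \{p,q\}_\lambda=1,
\end{equation}
where $\ell$ is any linear form in $p,q$. Its Casimir function
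$\sum\alpha_i\log(1+h_i/\lambda)$ generates the Lenard sequence.

\section{Flatness and open questions}\label{sFlat}

A bihamiltonian structure is {\em flat\/} if both brackets have constant
coefficients in the same local coordinates. Gelfand and Zakharevich
\cite[\S16]{GZ} asked why the classical structures tend to be flat at generic
points. For our construction there is a sufficient condition in terms of one
bracket. Semisimple Lie algebras satisfy it, and for their pair of brackets
flatness was proved in \cite{Zak}.

\begin{proposition}\label{propFlat}
In Theorem~\ref{thLocal}, let $Q(0)=0$ and $N=\nu-k$. Suppose that $Q$ has
holomorphic Casimir functions $C_1,\dots,C_r$, $r=n-2k$, whose differentials
are independent outside a set of codimension two. Then the bihamiltonian
structure may be chosen flat at generic points.
\end{proposition}

\begin{proof}
The form $dC_1\wedge\dots\wedge dC_r$ is proportional to the contraction of
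$Q^k$ with a volume form. Neither vanishes on a hypersurface, so they differ
by a unit. In the proof of Proposition~\ref{propShift} we may therefore take
$z_i=C_i-C_i(\lambda a)$ for the last $r$ Darboux coordinates.

Since $e=0$, the last $r$ components $\zeta$ of $\varphi$ are Casimir
functions. They are linear in $w$, so $z=R(\lambda)\zeta$. Comparing linear
parts, we see that $R$ is holomorphic on $D_+$, and that the only zero of
$\det R$ there is $\lambda=0$, of order $\nu$. Take a Birkhoff factorization
$R=R_+\Lambda R_-$, where $R_\pm$ are holomorphic and invertible on $D_\pm$
and $\Lambda=\operatorname{diag}(\lambda^{l_1},\dots,\lambda^{l_r})$. Then
$\sum l_i=\nu$. The equality
\[
F=R_+^{-1}\,(z\circ\Phi_+)=\Lambda R_-\,(\zeta\circ\Phi_-)
\]
shows that $F_i$ is a polynomial in $\lambda$ of degree at most $l_i$. In
particular $l_i\ge0$. The $F_i$ are independent Casimir functions of
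$\lambda P_1+P_2$, with $\nu+r$ coefficients in all.

The manifold has dimension $2\nu+r$, so by Proposition~\ref{propLinear} these
coefficients are independent at generic points. They are coordinates on the
web of the structure \cite[\S5]{GZ}, in which the foliations are given by the
linear equations $F_i(\lambda)=\mathrm{const}$. This is the web of the constant
pair with Kronecker blocks of dimensions $2l_i+1$. By Turiel's theorem
\cite[Theorem~3.2]{Tur}, a holomorphic bihamiltonian structure having only
Kronecker blocks is locally determined by its web.
\end{proof}

In contrast, the structure \eqref{eqPencil} is nowhere flat. A flat structure
has a density $e^u\,dh\,dp\,dq$ invariant under all Hamiltonian fields,
compare \cite{IzoFlat}. The fields of the $h_i$ force $u$ to depend on $h$
only. The fields of the forms $\ell$ then force the vector with components
$1+(h_i+\lambda)\,\partial u/\partial h_i$ to be proportional to $\alpha$ for
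all $\lambda$. This makes the three vectors $(1/\alpha_i)$, $(h_i)$ and
$(1,1,1)$ linearly dependent, which is false for generic $h$. So structures
which are not flat arise already in the integration of the simplest quadratic
brackets.

\begin{question}
Is the condition on the Casimir functions in Proposition~\ref{propFlat} also
necessary for some choice in the construction to give a flat structure?
\end{question}

\begin{question}
Does every holomorphic Poisson germ acquire a complete family in involution
after adding canonical variables?
\end{question}

By the argument of Section~\ref{sPoly}, a positive answer to the second
question would remove the condition on singularities from
Theorem~\ref{thPoly}.

\end{document}
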